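\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
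\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ol}{\overline}

\title{\textbf{\large Generic Ampleness of Logarithmic Cotangent Bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the logarithmic cotangent bundle of a complex variety is big in the sense of Viehweg whenever the variety carries an integral variation of Hodge structure which has a generically immersive period map, has simple monodromy, and is not of Shimura type. Together with a companion criterion in Shimura type, this covers the moduli of smooth hypersurfaces of every dimension $n\ge 2$ and degree $d\ge 3$. We deduce Shafarevich finiteness for hypersurfaces over function fields of large characteristic, outside a proper closed subset of moduli. For $d\ge 4$ we show that such a subset has to be excluded.
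\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

Zuo showed in \cite{Zuo00} that a variety with a generically immersive period map has weakly positive logarithmic cotangent bundle. Brunebarbe and Cadorel \cite{BC20} showed that the tautological line bundle on its projectivization is big. These theorems supply many symmetric differentials vanishing along an ample divisor, but they allow every point to have a tangent direction on which all such differentials are zero. The property which rules this out is bigness in the sense of Viehweg. It gives boundedness and rigidity of curves at the same time, and it holds for moduli of curves. Viehweg and Zuo asked for conditions under which it holds for moduli of higher dimensional varieties \cite[Problem~1.5(c)]{VZ02}. It fails for products, and for locally symmetric varieties other than ball quotients \cite{BC20, Rap26}. This raises a question: \textit{Does it hold as soon as the natural target of the period map is neither a product nor a Shimura variety?}

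To make this precise, let $\ol S$ be a connected smooth complex projective variety of positive dimension, let $D$ be a simple normal crossing divisor, and let $\IV$ be a polarized integral variation of Hodge structure (VHS) on $S=\ol S\smallsetminus D$. A vector bundle $\sF$ on $\ol S$ is \emph{ample with respect to} an open subset $U$ if, for some ample line bundle $A$ and some $a,l\ge 1$, there is a morphism $A^{\oplus l}\to \Sym^a\sF$ which is surjective over $U$. It is \emph{Viehweg-big} if this holds for some non-empty $U$. The answer to the question is yes.

\begin{theorem}\label{main1}
Suppose that $\IV$ has a generically immersive period map and simple monodromy, and is not of Shimura type. Then $\Omega^1_{\ol S}(\log D)$ is Viehweg-big.
\end{theorem}

The last two hypotheses are defined as follows. Neither can be dropped (see \S\ref{sec:non}).

\begin{definition}\label{def:level}
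Let $G$ be the identity component of the Zariski closure over $\IQ$ of the monodromy group of $\IV$, and let $\fg$ be its Lie algebra. At each point of $S$ there is a Hodge decomposition $\fg_\IC=\bigoplus_i\fg^i$, where $\fg^i$ has type $(i,-i)$.
\begin{itemize}
\item $\IV$ has \emph{simple monodromy} if $\fg$ is a simple Lie algebra over $\IQ$.
\item The \emph{level} of $\fg$ is the largest $i$ with $\fg^i\ne 0$. We say that $\IV$ is \emph{of Shimura type} if the level is at most one.
\end{itemize}
\end{definition}

The strongest earlier result that we know in this direction is due to Rapion \cite{Rap26}. He proves that $\Omega^j_{\ol S}(\log D)$ is Viehweg-big once $j$ exceeds a threshold computed from the Higgs field at one point. Theorem~\ref{main1} gives $j=1$, and therefore every $j$. Viehweg and Zuo suggested looking for a condition on the cotangent bundle of the fibres of a family, such as ampleness. Our condition is on the monodromy instead, and we do not decide whether theirs is sufficient.

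In Shimura type the same conclusion holds when $S$ is small. Put
\[ c(\fg)=\min\{\dim\,[u,\fg^{-1}] \;:\; 0\neq u\in\fg^1\}. \]

\begin{theorem}\label{main2}
Suppose that $\IV$ has a generically immersive period map and simple monodromy, is of Shimura type, and satisfies $\dim S\le c(\fg)$. Then $\Omega^1_{\ol S}(\log D)$ is Viehweg-big.
\end{theorem}

For example, this applies to families of $g$-dimensional abelian varieties with at most $g$ moduli and monodromy dense in $\mathrm{Sp}_{2g}$. The proofs also locate the open set. If $\fg_\IC$ is simple, it can be taken to contain every Hodge generic point at which the period map is immersive (\ref{precise}).

Viehweg-bigness is witnessed by finitely many symmetric differentials. It therefore controls curves in positive characteristic, including those which do not lift to characteristic zero. Let $L\subseteq\IC$ be a number field, and let $\sS$ be the complement of a relative simple normal crossing divisor in a smooth projective $\sO_L[1/N]$-scheme $\ol\sS$. Fix a relatively ample line bundle $\sA$ on $\ol\sS$.

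\begin{theorem}\label{main3}
Suppose that each connected component of $\sS_\IC$ carries a VHS as in \ref{main1} or \ref{main2}. After increasing $N$, there are an integer $a\ge 1$ and a closed subscheme $\sE\subseteq\ol\sS$, nowhere dense in every fibre, with the following property. Let $k$ be an algebraically closed field over $\sO_L[1/N]$, and let $C$ be a curve over $k$ of genus $g$ with $r$ punctures. Then every separable morphism $\varphi:C\to\sS_k$ whose image is not contained in $\sE_k$ satisfies
\[ \deg\varphi^*\sA\le a\,(2g-2+r). \]
The number of such morphisms is finite, with a bound depending only on $\sS$, $g$ and $r$.
\end{theorem}

\subsection{Applications}

Fix $n\ge2$ and $d\ge3$. Let $\sM$ be the moduli stack of smooth hypersurfaces of degree $d$ in $\IP^{n+1}$, and let $M$ be its coarse space.

\begin{theorem}\label{hyp1}
Let $S=\ol S\smallsetminus D$ be a connected variety which is finite \'etale over $\sM_\IC$. Then $\Omega^j_{\ol S}(\log D)$ is Viehweg-big for every $1\le j\le\dim S$.
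\end{theorem}

For quintic threefolds, where $\dim S=101$, this was known for $91\le j\le 101$ \cite[\S1.1]{Rap26}.

A \emph{family} over a curve $C$ is a morphism $f:C\to\sM$. It is \emph{separable} if its Kodaira--Spencer map is non-zero. Its \emph{height} $h(f)$ is the degree of $C\to M$ with respect to a fixed projective embedding of $M$.

\begin{theorem}\label{hyp2}
There are integers $N,a\ge1$ and a closed subscheme $E\subseteq M_{\IZ[1/N]}$, nowhere dense in every fibre, with the following properties. Let $k$ be an algebraically closed field in which $N$ is invertible, and let $C$ be a curve over $k$ of genus $g$ with $r$ punctures.
\begin{enumerate}
\item[\upshape(i)] Every separable family $f$ over $C$ not contained in $E$ has $h(f)\le a(2g-2+r)$.
\item[\upshape(ii)] There are finitely many such families up to isomorphism. Their number is bounded in terms of $n,d,g,r$.
\item[\upshape(iii)] If $\mathrm{char}\,k>0$, every non-isotrivial family over $C$ not contained in $E$ is the pullback of one of them by a power of the absolute Frobenius of $C$.
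\end{enumerate}
\end{theorem}

\begin{corollary}\label{hyp3}
Let $K$ be a global function field of characteristic $p\nmid N$, and let $\Sigma$ be a finite set of places. Up to $\PGL_{n+2}(K)$, there are only finitely many smooth hypersurfaces of degree $d$ in $\IP^{n+1}_K$ which have good reduction outside $\Sigma$, non-zero Kodaira--Spencer class, and moduli point outside $E$.
\end{corollary}

Over $\IC$, uniform finiteness for Hodge generic families of hypersurfaces was proved by Engel, Lin and Tayou \cite{ELT24}; see also \cite{CHSZ24}. Their arguments apply Hodge theory on the curve $C$, so the new content of \ref{hyp2} is in positive characteristic. There, finiteness for families of curves is due to Szpiro \cite{Szp79}, while the Arakelov inequality fails for abelian surfaces \cite{MB81}. For $d\ge4$, the statements \ref{hyp2} and \ref{hyp3} are false with $E=\emptyset$ in every characteristic $p\nmid d$ (\ref{counter}).

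\subsection{Methods}

We first sketch the proof of \ref{main1}, ignoring the boundary. The Hodge metric gives the bundle $\sO(1)$ on the projectivized tangent bundle $P$ of $S$ a semipositive curvature form $\omega$. By theorems of Boucksom and Nakamaye, it suffices to show that $\omega$ is generically positive on every subvariety $Z\subseteq P$ which dominates $S$. This framework is taken from \cite{BC20, Rap26}. In \cite{Rap26} one then bounds the null directions of $\omega$ at a single point. We allow null directions to exist, and show that they cannot be tangent to $Z$ everywhere.

If they were, they would integrate to a foliation of $Z$. Along a leaf, the tautological tangent vector gives a \emph{flat} section of $\fg_\IC$ of type $(-1,1)$. Its complex conjugate $u$ is flat and lies in $\Fil^1$. The condition $u\in\Fil^1$ defines an algebraic subvariety of the flag variety, so the leaf lies in an intersection to which the Ax--Schanuel theorem \cite{BT19} applies. The passage from a degenerate form to a foliation and then to functional transcendence is modelled on the study of Betti maps in \cite{ACZ20, Gao20}.

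The intersection is atypical for the following reason. By Griffiths transversality, only the equations in horizontal directions count on $S$. A lemma on root systems shows that, in level at least two, $u$ always imposes an equation in a non-horizontal direction too. The same comparison of equations is used in \cite{BKU24} for Hodge loci, where level at least three is needed. Level two suffices for us because $u$ has type $(1,-1)$ rather than $(0,0)$. Finally, simple monodromy forbids atypical intersections of positive dimension through a Hodge generic point.

To reach characteristic $p$ we use the principle that a consequence of Ax--Schanuel which is recorded by finitely many algebraic data survives modulo almost all primes. In \cite{Urb22, UY23} these data are subschemes of jet spaces. Here they are symmetric differentials.

\paragraph{Comment on Effectivity} Our proofs give no explicit value for $N$ or $a$, and no equations for $E$. In particular we do not know whether \ref{hyp2} holds for small primes.

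\subsection{Notations and Conventions}

(i) We write $\Omega$ for $\Omega^1_{\ol S}(\log D)$ and $T$ for its dual. A section of $\Sym^a\sF$ is viewed as a form of degree $a$ on the fibres of $\sF^\vee$.

(ii) A curve of genus $g$ with $r$ punctures is $C=\ol C\smallsetminus\Sigma$, where $\ol C$ is smooth, projective and connected of genus $g$, and $\Sigma$ consists of $r$ points. A morphism from $C$ to a projective variety is extended to $\ol C$, and degrees are computed there. It is \emph{separable} if its differential is not identically zero.

(iii) We use the standard facts that $G$ is semisimple and normal in the generic Mumford--Tate group, that $\fg$ underlies a VHS of weight zero, and that the lifted period map takes values in one $G(\IR)^+$-orbit $\ID$ \cite{And92}. This orbit is open in a flag variety $\check\ID$ of $G_\IC$. The differential of the period map is a morphism $\theta:T_S\to\Gr^{-1}\fg$ whose values at a point commute with each other. The Higgs field of $\fg$ is $\mathrm{ad}\circ\theta$. A point is \emph{Hodge generic} if its Mumford--Tate group is the generic one. The other points form a countable union of strict closed analytic subsets.

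\section{Symmetric Differentials}

\subsection{Generalities on Ample Loci}

Let $\sF$ be a vector bundle on $\ol S$, and let $A$ be a very ample line bundle.

\begin{definition}
A non-zero vector $w$ in a fibre of $\sF^\vee$ is \textbf{detected} if $\sigma(w)\ne0$ for some $a,j\ge1$ and some $\sigma\in H^0(\ol S,\Sym^a\sF\otimes A^{-j})$. Let $E(\sF)\subseteq\ol S$ be the set of points above which some non-zero vector is not detected.
\end{definition}

\begin{lemma}\label{detect}
\begin{enumerate}
\item[\upshape(a)] For every line bundle $B$ on $\ol S$ there are $a\geq 1$ and sections $\sigma_1,\dots,\sigma_l$ of $\Sym^a\sF\otimes B^{-1}$ such that each detected vector $w$ has $\sigma_i(w)\neq0$ for some $i$. The set $E(\sF)$ is closed and independent of $A$.
\item[\upshape(b)] $\sF$ is ample with respect to $\ol S\smallsetminus E(\sF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The detected vectors form an open subset of the projective bundle of lines in $\sF^\vee$, so $E(\sF)$ is closed. Finitely many sections suffice to detect them. After raising these to powers, we may assume that they have the same degree $a$, and that their twists $j$ are so large that $A^j\otimes B^{-1}$ is globally generated. Now multiply by generating sections of these bundles. Taking $B$ very ample shows independence of $A$.

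(b) Apply (a) with $B=A$, and put $U=\ol S\smallsetminus E(\sF)$. By the Nullstellensatz there is $b\ge a$ such that $(A\otimes\Sym^{e-a}\sF)^{\oplus l}\to\Sym^e\sF$ is surjective over $U$ for all $e\ge b$. Iterating, a sum of copies of $A^j\otimes\Sym^b\sF$ maps onto $\Sym^{b+ja}\sF$ over $U$. For large $j$ the bundle $A^{j-1}\otimes\Sym^b\sF$ is globally generated, and the claim follows.
\end{proof}

\begin{lemma}\label{cover}
Let $\nu:S'\to S$ be a finite \'etale Galois cover with group $\Gamma$. Suppose that it extends to a morphism $\ol S{}'\to\ol S$ from a smooth projective compactification with simple normal crossing boundary, and let $\Omega'$ be the logarithmic cotangent bundle there. If $s\in S$ and $\nu^{-1}(s)\cap E(\Omega')=\emptyset$, then $s\notin E(\Omega)$.
\end{lemma}

\begin{proof}
Let $0\ne w\in T_sS$. By \ref{detect}(a), some section $\sigma$ of $\Sym^a\Omega'\otimes\nu^*A^{-1}$ is non-zero on each of the finitely many lifts of $w$. The product of the $\Gamma$-translates of $\sigma|_{S'}$ descends to a section $\sigma_0$ of $\Sym^{a|\Gamma|}\Omega\otimes A^{-|\Gamma|}$ over $S$, and $\sigma_0(w)\neq0$. Above the generic point of a component of $D$, the map $\nu$ is finite, $\Gamma$ acts, and $\nu^*\Omega=\Omega'$. So $\sigma_0$ is regular in codimension one, hence on $\ol S$.
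\end{proof}

\subsection{Curves in Arbitrary Characteristic}

In this subsection only, $(\ol S,D)$ is defined over an arbitrary algebraically closed field $k$. Let $A$ be ample, let $\sigma_1,\dots,\sigma_l$ be sections of $\Sym^a\Omega\otimes A^{-1}$, and let $E\subseteq\ol S$ be a closed set outside of which the $\sigma_i$ have no common zero on non-zero vectors of $T$. Fix a curve $C=\ol C\smallsetminus\Sigma$ of genus $g$ with $r$ punctures. Call $\varphi:\ol C\to\ol S$ \textbf{eligible} if it is non-constant, $\varphi(C)\subseteq S$ and $\varphi(C)\not\subseteq E$. The next argument is classical for ample cotangent bundles over $\IC$ (cf.\ \cite{NS82}).

\begin{proposition}\label{curves}
\begin{enumerate}
\item[\upshape(a)] If $\varphi$ is eligible and separable, then $\deg\varphi^*A\le a(2g-2+r)$.
\item[\upshape(b)] For each $b$, there are finitely many eligible $\varphi$ with $\deg\varphi^*A\le b$.
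\end{enumerate}
\end{proposition}

\begin{proof}
(a) The differential is a non-zero map $T_{\ol C}(-\Sigma)\to\varphi^*T$. Some $\sigma_i$ is non-zero on its image, and gives a non-zero section of $\Omega^1_{\ol C}(\Sigma)^{\otimes a}\otimes\varphi^*A^{-1}$.

(b) These maps are the $k$-points of a constructible subset of the scheme of morphisms $\ol C\to\ol S$ of degree at most $b$, which is of finite type. If there are infinitely many, this subset contains a smooth locally closed curve $B$. The universal map $\Psi:B\times\ol C\to\ol S$ pulls $D$ back to a divisor supported on $B\times\Sigma$. It therefore pulls $\Omega$ back to forms with logarithmic poles along $B\times\Sigma$.

Choose a point $\varphi\in B(k)$ and a non-zero tangent vector to $B$ there. Applying $d\Psi$ gives a section $\xi$ of $\varphi^*T$. The image of $\xi$ in $H^0(\ol C,\varphi^*T_{\ol S})$ is our tangent vector, viewed as a tangent vector to the scheme of morphisms. As $B$ is a subscheme of that scheme, $\xi\neq0$. So some $\sigma_i(\xi)$ is a non-zero section of $\varphi^*A^{-1}$. This is impossible, since $\deg\varphi^*A>0$.
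\end{proof}

\section{Horizontal Intersections}

\subsection{Graded Lie Algebras}

A $\IZ$-grading of a complex semisimple Lie algebra is given by an inner derivation. Hence every simple ideal is graded, and there is a Cartan subalgebra in degree zero. The level of a simple ideal is defined as in \ref{def:level}.

\begin{lemma}\label{roots}
Let $\fa=\bigoplus\fa^i$ be a graded simple complex Lie algebra of level at least two, and let $0\ne u\in\fa^1$. Then $[u,\fa^{-i}]\neq0$ for some $i\ge2$.
\end{lemma}

\begin{proof}
Fix a Cartan subalgebra in $\fa^0$. The elements of $\fa^1$ which commute with $\fa^{-i}$ for all $i\geq 2$ form a subspace stable under it. If this subspace is non-zero, it contains a root vector $e_\alpha$ with $\deg\alpha=1$. For distinct roots with $(\alpha,\beta)>0$ one has $[e_\alpha,e_{-\beta}]\neq0$. Therefore
\begin{equation}\label{obtuse}
(\alpha,\beta)\le0\quad\text{for every root $\beta$ with }\deg\beta\ge2.
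\end{equation}
Choose a positive system containing all roots of positive degree. The highest root $\vartheta$ has degree at least two and is dominant. So \eqref{obtuse} gives $(\alpha,\vartheta)=0$.

The span of the roots not orthogonal to $\alpha$ is stable under the Weyl group. Indeed, a reflection in a root orthogonal to $\alpha$ permutes these roots, and any other reflection is in a root belonging to the span. By irreducibility the span is the whole space. Hence some root $\gamma$ is orthogonal neither to $\alpha$ nor to $\vartheta$. Changing its sign and applying the reflection $s_\alpha$ if necessary, we may assume that $(\gamma,\vartheta)>0$ and $(\gamma,\alpha)<0$.

If $\deg\gamma\ge1$, put $\beta=s_\alpha\gamma$. If $\deg\gamma\le0$, put $\beta=\vartheta-\gamma$. In both cases $\beta$ is a root with $\deg\beta\ge2$ and $(\alpha,\beta)>0$, contradicting \eqref{obtuse}.
\end{proof}

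\begin{example}\label{cvalues}
In level one the invariant $c$ is easy to compute. Let $\mathfrak{sl}_{p+q}$ be graded by blocks of sizes $p$ and $q$. An element $u$ of degree one is a $p\times q$ matrix, say of rank $e$. Its centralizer in degree $-1$ has dimension $(p-e)(q-e)$. Thus $c=p+q-1$. For $\mathfrak{sp}_{2g}$ with the Siegel grading, $u$ is a symmetric matrix of rank $e$ and the centralizer has dimension $\binom{g-e+1}{2}$. Thus $c=g$.
\end{example}

\subsection{Period Maps}\label{sec:period}

Assume that $\IV$ has simple monodromy, and that its monodromy group is torsion-free and contained in $G(\IQ)$. Let $\Phi:B\to\ID\subseteq\check\ID$ be a lift of the period map on a small ball $B\subseteq S$.

A \emph{weak Mumford--Tate domain} is the orbit of a Hodge structure $x$ under $H(\IR)$, where $H$ is a normal $\IQ$-subgroup of its Mumford--Tate group $\mathrm{MT}_x$. The following is \cite[Thm~1.1]{BT19}, applied to the subvariety $S\times Y$ of $S\times\check\ID$.

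\begin{theorem}[Bakker--Tsimerman]\label{AS}
Let $Y\subseteq\check\ID$ be an irreducible closed algebraic subvariety, and let $Z$ be an irreducible component of $\Phi^{-1}(Y)$ with $\codim_BZ<\codim_{\check\ID}Y$. Then $\Phi(Z)$ lies in the union of the monodromy translates of a weak Mumford--Tate domain $\ID'\subsetneq\ID$.
\end{theorem}

\begin{corollary}\label{AScor}
If moreover $Z$ contains a Hodge generic point, then $\Phi$ is constant on $Z$.
\end{corollary}

\begin{proof}
As $Z$ is irreducible and there are countably many translates, we may assume that $\Phi(Z)\subseteq\ID'=H(\IR)x$. Let $x_0\in\Phi(Z)$ be Hodge generic. It is conjugate to $x$ under $\mathrm{MT}_x(\IR)$, so $\mathrm{MT}_{x_0}\subseteq\mathrm{MT}_x$. It is also conjugate to $x$ under $G(\IR)\subseteq\mathrm{MT}_{x_0}(\IR)$, which gives the reverse inclusion. Hence $\mathfrak h=\mathrm{Lie}\,H$ and $\fg$ are ideals of the same Lie algebra, and $\mathfrak h\cap\fg$ is $0$ or $\fg$. It is not $\fg$, because $\ID'\ne\ID$. So the tangent spaces $\mathfrak h_\IC/\Fil^0$ and $\fg_\IC/\Fil^0$ of $\ID'$ and $\ID$ at $x_0$ meet in zero. Since $\ID'\subseteq\ID$, the orbit $\ID'$ is discrete.
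\end{proof}

Fix $s_0\in B$, put $x_0=\Phi(s_0)$, and grade $\fg_\IC$ by the Hodge decomposition at $s_0$. Let $\fn=\bigoplus_{i\ge1}\fg^{-i}$. The orbit map identifies the unipotent group $\exp\fn$ with a Zariski open neighbourhood of $x_0$ in $\check\ID$. After shrinking $B$ we can therefore write
\[ \Phi(s)=\tau(s)x_0,\qquad \tau=\exp(\xi_1+\xi_2+\cdots),\qquad \xi_i:B\to\fg^{-i},\quad \xi_i(s_0)=0. \]
Griffiths transversality says that the $\fn$-valued form $\tau^{-1}d\tau$ takes values in $\fg^{-1}$. Its component in $\fg^{-1}$ is $d\xi_1$. Hence
\begin{equation}\label{horizontal}
\tau^{-1}d\tau=d\xi_1 .
\end{equation}

\begin{proposition}\label{isolated}
Suppose that $s_0$ is Hodge generic and that $\Phi$ is immersive at $s_0$. Let $\fk\subseteq\fn$ be a graded Lie subalgebra, and put $K=\exp\fk$. Assume one of the following:
\begin{enumerate}
\item[\upshape(i)] $\fk^{-i}\ne\fg^{-i}$ for some $i\ge2$;
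\item[\upshape(ii)] $\dim\fn/\fk\ge\dim S$.
\end{enumerate}
Then $s_0$ is an isolated point of $\{s\in B:\tau(s)\in K\}$.
\end{proposition}

\begin{proof}
Let $r_i=\dim\fg^{-i}/\fk^{-i}$, and let $Y$ be the Zariski closure of $Kx_0$ in $\check\ID$. Then $Y$ has codimension $\sum_ir_i$, and the set in the statement is $\Phi^{-1}(Y)$. It is contained in
\[ Z_1=\{s\in B:\xi_1(s)\in\fk^{-1}\}, \]
which is cut out by $r_1$ equations.

We claim that the two sets agree near $s_0$. Let $Z$ be an irreducible component of $Z_1$ through $s_0$. By \eqref{horizontal}, the form $\tau^{-1}d\tau$ takes values in $\fk$ on the smooth locus of $Z$. So the map $s\mapsto\tau(s)K\in(\exp\fn)/K$ has zero differential there, and is constant on $Z$. As $\tau(s_0)=1$, we get $\tau(Z)\subseteq K$. This proves the claim.

Suppose that $s_0$ is not isolated. Then $\Phi^{-1}(Y)$ has a component $Z$ through $s_0$ of positive dimension, and $\codim_BZ\le r_1$ by the claim. Under (i) we have $r_1<\codim\,Y$. Under (ii) we have $\codim_BZ<\dim S\le\codim\,Y$. In either case $\Phi$ is constant on $Z$ by \ref{AScor}. This contradicts immersivity at $s_0$.
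\end{proof}

\section{Proofs of Theorems}

\subsection{General Setup}

Let $\IV$ be as in \ref{main1} or \ref{main2}. In the first case, let $\fa\subseteq\fg_\IC$ be the sum of the simple ideals of level at least two. In the second case, let $\fa=\fg_\IC$. The level of a simple ideal is constant under parallel transport and under complex conjugation. So $\fa$ underlies a real VHS which is a direct summand of $\fg_\IR$. Let $\theta_\fa:T_S\to\Gr^{-1}\fa$ be the corresponding component of $\theta$, and let $S^\circ\subseteq S$ be the open set where it is injective. If $\fg_\IC$ is simple, $S^\circ$ is just the locus where the period map is immersive. We will prove the following precise statement.

\begin{theorem}\label{precise}
The set $S^\circ$ is non-empty, and no Hodge generic point of $S^\circ$ lies in $E(\Omega)$.
\end{theorem}

By \ref{cover} we may pass to a finite \'etale Galois cover. Since local monodromies are quasi-unipotent \cite{Sch73}, we may thus assume that the monodromy group is torsion-free and contained in $G(\IQ)$, and that the local monodromies along $D$ are unipotent. Then $\Gr^\bullet\fa$ has a canonical extension to a logarithmic Higgs bundle on $\ol S$, and $\theta_\fa$ extends to a morphism from $T$ to its piece of degree $-1$ \cite{Sch73}. In particular $S^\circ$ is Zariski open.

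\begin{lemma}\label{nonempty}
$S^\circ$ is non-empty.
\end{lemma}

\begin{proof}
In the situation of \ref{main2} this is a hypothesis. Otherwise write $\fg_\IC=\fa\oplus\fb$ as a sum of ideals. Accordingly $\check\ID$ is a product and $\Phi=(\Phi_\fa,\Phi_\fb)$, with $d\Phi_\fa=\theta_\fa$. Choose a Hodge generic point $s_0$ at which $\Phi$ is immersive and $\theta_\fa$ has maximal rank. Near $s_0$, the fibre of $\Phi_\fa$ through $s_0$ is the set in \ref{isolated} for $\fk=\fn\cap\fb$. Condition (i) holds because $\fa\neq0$. So this fibre is discrete at $s_0$, and $\theta_\fa$ is injective there by the constant rank theorem.
\end{proof}

\begin{lemma}\label{flatvector}
Let $s_0\in S^\circ$ be Hodge generic, and let $u\in\fa$ be non-zero of type $(1,-1)$ at $s_0$. Extend $u$ to a flat section on a ball $B$ around $s_0$. Then $s_0$ is an isolated point of $\{s\in B:u\in\Fil^1_s\}$.
\end{lemma}

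\begin{proof}
We use the notation of \S\ref{sec:period}. We have $u\in\Fil^1_s$ if and only if $\mathrm{Ad}(\tau(s))^{-1}u\in\Fil^1_{s_0}$. The difference $\mathrm{Ad}(\tau(s))^{-1}u-u$ has components only in degrees $\le0$. So the condition says that $\tau(s)$ fixes $u$. Equivalently $\tau(s)\in\exp\fk$, where $\fk$ is the centralizer of $u$ in $\fn$. This is a graded subalgebra.

In the situation of \ref{main1}, $u$ has a non-zero component in a simple ideal of level at least two, so \ref{isolated}(i) holds by \ref{roots}. In the situation of \ref{main2}, we have $\dim\fn/\fk=\dim[u,\fg^{-1}]\ge c(\fg)\ge\dim S$, so \ref{isolated}(ii) holds.
\end{proof}

\subsection{Null Directions}

Let $\pi:P\to\ol S$ be the bundle of lines in $T$, and let $P^\circ=\pi^{-1}(S^\circ)$. Over $P^\circ$, the map $\theta_\fa$ embeds $\sO(-1)$ in $\pi^*\Gr^{-1}\fa$. The Hodge metric thus induces a metric on $\sO(1)$. Its curvature form is
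\[ \omega=\tfrac{i}{2\pi}\,\partial\bar\partial\log|v|^2, \]
where $v$ is any local frame of $\sO(-1)$. Since the values of $\theta_\fa$ commute, $v$ is killed by the Higgs field of $\pi^*\fa$.

\begin{lemma}\label{null}
The form $\omega$ is semipositive. If $\iota:\Delta\to P^\circ$ is a non-constant holomorphic disc with $\iota^*\omega=0$, then $\pi\circ\iota$ is non-constant, and $(\pi\circ\iota)^*\fa$ has a non-zero flat section which is everywhere of type $(-1,1)$.
\end{lemma}

\begin{proof}
Pull back to any holomorphic disc, with coordinate $t$. Identify $\Gr^\bullet\fa$ with $\fa$ as smooth bundles by the Hodge decomposition. The flat connection has the form
\[ \nabla_t=\mathrm D_t+\Theta,\qquad \nabla_{\bar t}=\mathrm D_{\bar t}+\Theta^*, \]
where $\mathrm D$ is the Chern connection of $\Gr^\bullet\fa$, $\Theta$ is the Higgs field evaluated on $\partial_t$, and $\Theta^*$ is its adjoint for the Hodge metric. Flatness gives $[\mathrm D_t,\mathrm D_{\bar t}]=-[\Theta,\Theta^*]$. A holomorphic frame $v$ of $\sO(-1)$ satisfies $\mathrm D_{\bar t}v=0$ and $\Theta v=0$. Therefore
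\begin{equation}\label{bochner}
\partial_t\partial_{\bar t}|v|^2=|\mathrm D_tv|^2+|\Theta^*v|^2 .
\end{equation}
Together with the Cauchy--Schwarz inequality, this shows that $\log|v|^2$ is subharmonic. So $\omega\ge0$.

If $\iota^*\omega=0$, then $\log|v|^2$ is harmonic. After multiplying $v$ by a holomorphic unit we may assume that $|v|=1$. Then \eqref{bochner} gives $\mathrm D_tv=\Theta^*v=0$, so $\nabla v=0$. If $\pi\circ\iota$ were constant, the flat section $v$ would be a constant vector. Then $\iota$ would be constant, because $\theta_\fa$ is injective on $S^\circ$.
\end{proof}

\begin{proposition}\label{positive}
Let $Z\subseteq P^\circ$ be an irreducible closed subvariety of positive dimension such that $\pi(Z)$ contains a Hodge generic point of $S$. Then the restriction of $\omega$ to the smooth locus of $Z$ is positive definite at some point.
\end{proposition}

\begin{proof}
Suppose not. The points of $Z$ with Hodge generic image form the complement of countably many strict closed analytic subsets, so they are dense. Choose such a point $z$ in the open subset of the smooth locus where $\omega|_Z$ has maximal rank.

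Near $z$, the kernel of $\omega|_Z$ is a non-zero distribution of constant rank. It is integrable because $\omega$ is closed, and its leaves are complex because $\omega$ has type $(1,1)$. Hence there is a small non-constant disc $\iota:\Delta\to Z$ centred at $z$ with $\iota^*\omega=0$.

Let $v$ be the flat section given by \ref{null}. Its complex conjugate $u$ is a flat section of $\fa$ which has type $(1,-1)$ at every point of $\pi(\iota(\Delta))$. In particular $u\in\Fil^1$ along this non-constant disc through $\pi(z)$. This contradicts \ref{flatvector}.
\end{proof}

\subsection{Proofs of Main Theorems}

We use three known results. In each of them $Y$ is a smooth complex projective variety.
\begin{enumerate}
\item[(A)] Consider a polarized complex VHS on the complement of a simple normal crossing divisor in $Y$, with unipotent local monodromy. Let $\Lambda^{-1}$ be a line subbundle of its canonical logarithmic Higgs bundle which is killed by the Higgs field. Then $\Lambda$ is nef, and the Hodge metric extends to a singular metric on $\Lambda$ with semipositive curvature. See \cite{Zuo00}, \cite[Thm~0.6]{Bru18} and \cite[Thm~1.4, Rmk~1.6(1)]{Bru17}.
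\item[(B)] A line bundle on $Y$ is big if it has a singular metric whose curvature is semipositive, and is smooth and positive definite on a non-empty open set \cite[Thm~1.2]{Bou02}.
\item[(C)] Let $\Lambda$ be nef, let $H$ be ample, and let $y\in Y$. Suppose that $\Lambda^{\dim Z}\cdot Z>0$ for every irreducible subvariety $Z\ni y$ of positive dimension. Then some $\Lambda^a\otimes H^{-j}$ with $a,j\ge1$ has a section which does not vanish at $y$ \cite[Thm~1.1]{Nak00}.
\end{enumerate}

\begin{proof}[Proof of \ref{precise}]
The first assertion is \ref{nonempty}. For the second, consider the map from $\sO_P(-1)$ to the pullback of the canonical extension of $\Gr^{-1}\fa$. It vanishes nowhere on $P^\circ$. By principalization there is a birational morphism $\mu:Y\to P$ from a smooth projective variety, which is an isomorphism over $P^\circ$, such that the vanishing ideal of this map becomes invertible and the preimage of $D$ has simple normal crossings. Put $\rho=\pi\circ\mu$.

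The canonical extension commutes with pullback by $\rho$, because the local monodromy is unipotent. The saturation of $\mu^*\sO(-1)$ is a line subbundle $\Lambda^{-1}$ of the logarithmic Higgs bundle of $\rho^*\fa$, and it is killed by the Higgs field. Dually we have a map $\Lambda\to\mu^*\sO(1)$ which is an isomorphism over $P^\circ$. By (A), $\Lambda$ is nef and has a singular metric with semipositive curvature, equal to $\omega$ on $P^\circ$.

Let $y\in P^\circ$ lie above a Hodge generic point, and let $Z\subseteq Y$ be an irreducible subvariety of positive dimension through $y$. Pull the metric back to a resolution of $Z$. By \ref{positive} and (B), the pullback of $\Lambda$ is big. Since it is also nef, $\Lambda^{\dim Z}\cdot Z>0$.

Now apply (C) with an ample $H$ such that $H\otimes\rho^*A^{-1}$ is globally generated. We obtain a section of $\Lambda^a\otimes\rho^*A^{-j}$, and hence of $\mu^*(\sO(a)\otimes\pi^*A^{-j})$, which does not vanish at $y$. By the projection formula this is a section of $\Sym^a\Omega\otimes A^{-j}$ on $\ol S$. So the tangent direction $y$ is detected.
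\end{proof}

\begin{proof}[Proof of \ref{main1} and \ref{main2}]
Hodge generic points are dense, so $E(\Omega)\neq\ol S$ by \ref{precise}. Apply \ref{detect}(b).
\end{proof}

\begin{proof}[Proof of \ref{main3}]
Apply \ref{detect}(a) with $B=\sA_\IC$ on each component of $\ol\sS_\IC$, where $a$ may be taken to be the same for all components. By \ref{precise}, the common zero locus in $P$ of all sections of $\Sym^a\Omega\otimes\sA^{-1}$ has nowhere dense image in $\ol\sS_\IC$. This space of sections has a basis $\sigma_1,\dots,\sigma_l$ defined over $L$. After increasing $N$, the $\sigma_i$ extend to $\ol\sS$.

Let $\sE$ be the image in $\ol\sS$ of their common zero locus in the relative projective bundle. It is closed and nowhere dense in the generic fibre. After increasing $N$ again, it is nowhere dense in every fibre. The inequality and the finiteness now follow from \ref{curves}, applied over $k$.

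For uniformity, recall that all curves of genus $g$ with $r$ punctures occur in one family over a scheme of finite type over $\IZ$. In the associated relative scheme of morphisms to $\ol\sS$ of degree at most $a(2g-2+r)$, the eligible morphisms form a constructible subset. Its geometric fibres are finite by \ref{curves}(b), so their cardinalities are bounded.
\end{proof}

\section{Applications and Examples}

\subsection{Moduli of Hypersurfaces}

Let $F$ be a non-singular complex form of degree $d\ge3$ in $n+2\ge4$ variables, and let $R$ be its Jacobian ring. We recall the following facts from \cite[Ch.~6]{Voi03}. The ring $R$ has Hilbert series $(1+z+\dots+z^{d-2})^{n+2}$ and socle degree $t=(n+2)(d-2)$. The tangent space of $\sM_\IC$ at $F$ is $R_d$. The primitive cohomology $H$ of $\{F=0\}$ has
\[ H^{n-q,q}\cong R_{(q+1)d-n-2}=R_{t/2+(q-n/2)d}, \]
and the differential of the period map is given by multiplication in $R$. By Macaulay duality,
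\begin{equation}\label{macaulay}
R_d\to\mathrm{Hom}(R_e,R_{e+d})\ \text{ is injective for }\ 0\le e\le t-d.
\end{equation}

\begin{proposition}\label{hypVHS}
Every connected variety $S$ which is finite \'etale over $\sM_\IC$ carries a VHS satisfying the hypotheses of \ref{main1} or \ref{main2}.
\end{proposition}

\begin{proof}
\emph{The general case.} Suppose that $n$ is odd and $t\ge3d$, or that $n$ is even and $t>2d$. Take $\IV=H$. It has two consecutive non-zero Hodge numbers, so the period map is immersive by \eqref{macaulay}. By \cite{Bea86}, $\fg_\IC$ is $\mathfrak{sp}(H)\cong\Sym^2H$ for odd $n$ and $\mathfrak{so}(H)\cong\wedge^2H$ for even $n$. It is simple, as $\dim H\geq 5$.

If $n$ is odd, there is a non-zero class $x$ in $R_{(t-3d)/2}$, and $x^2\in\Sym^2 H$ has degree $3$ in $\fg_\IC$. If $n$ is even, there are two independent classes $x,x'$ in $R_{t/2-d}$, and $x\wedge x'$ has degree $2$. So \ref{main1} applies.

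\emph{The remaining cases.} The inequalities above fail only for the six pairs $(n,d)$ in the table below, in all of which $d\in\{3,4\}$. For these we use the cyclic cover $X_F=\{y^d=F(x)\}\subseteq\IP^{n+2}$, as in \cite{CT99}. Let $H'\subseteq H^{n+1}(X_F,\IQ)$ be the part on which $\mu_d$ acts by faithful characters. It is a vector space over the imaginary quadratic field $\IQ(\mu_d)$, and $H'_\IC=H_\chi\oplus H_{\bar\chi}$. Apply the residue description to $y^d-F$, and take numerators not involving $y$. This shows that, for a suitable choice of $\chi$, the Hodge pieces of $H_\chi$ are the $R_e$ with $e\equiv-n-3 \pmod d$. The differential of the period map is again multiplication.

The family of the $X_F$ is defined on a $\mu_d$-gerbe over $\sM_\IC$, and $\mu_d$ acts on $H'$ by scalars of $\IQ(\mu_d)$. So $\mathrm{End}_{\IQ(\mu_d)}(H')$ descends to a VHS $\IV$ on $\sM_\IC$. The Hilbert series gives the following values, and \eqref{macaulay} shows that the period map of $\IV$ is immersive.
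\[
\begin{array}{c|cccccc}
(n,d)&(2,3)&(3,3)&(4,3)&(2,4)&(5,3)&(3,4)\\ \hline
\text{Hodge numbers of }H_\chi&(4,1)&(1,10)&(15,6)&(16,4)&(7,35,1)&(15,45,1)\\
\dim S=\dim R_d&4&10&20&19&35&45
\end{array}
\]

The monodromy on $H_\chi$ is generated by the complex reflections attached to a single orbit of vanishing cycles, with eigenvalue different from $\pm1$ \cite[\S6]{CT99}. These cycles span $H_\chi$. Indeed, their orthogonal complement is the space of invariants, and this is zero because the loop $F\mapsto e^{2\pi iz}F$, $0\le z\le1$, acts by a scalar different from $1$. By the density theorem of \cite[\S7]{CT99}, such a group is finite or has Zariski dense image in the projective unitary group. It is not finite, because the period map is not constant. Hence $\fg_\IC=\mathfrak{sl}(H_\chi)$.

In the last two columns $\fg$ has level two, and \ref{main1} applies. In the first four it has level one. There the Hodge numbers $(p,q)$ satisfy $p+q-1=\dim S$, so \ref{main2} applies by \ref{cvalues}.
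\end{proof}

\begin{proof}[Proof of \ref{hyp1}]
The case $j=1$ follows from \ref{hypVHS}. In characteristic zero, Viehweg-bigness passes to tensor powers and to quotients \cite[Ch.~2]{Vie95}, hence to exterior powers.
\end{proof}

\subsection{Families over Curves}

The stack $\sM$ is a smooth separated Deligne--Mumford stack with affine coarse space $M$. For a suitable $N$, it has a finite \'etale cover $\sS\to\sM_{\IZ[1/N]}$ by a smooth affine scheme \cite{JL17}. We may assume that this cover is Galois, with group $\Gamma$, and that $|\Gamma|$ divides $N$. Let $\ol M$ be the closure of $M$ in the projective embedding which defines the height.

\begin{proof}[Proof of \ref{hyp2}]
By resolution of singularities over $\IQ$, after increasing $N$ we can choose a compactification $\ol\sS$ as in \ref{main3} which admits a morphism $\kappa:\ol\sS\to\ol M$. Choose a relatively ample $\sA$ such that $\sA\otimes\kappa^*\sO(-1)$ is relatively ample too. By \ref{hypVHS}, Theorem~\ref{main3} applies and provides $a$ and $\sE$.

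Let $E$ be the union of the image of $\sE\cap\sS$ in $M$ and the locus of hypersurfaces with a non-trivial projective automorphism. The first set is closed because $\sS\to M$ is finite. The second is closed, and is nowhere dense in characteristic zero by \cite{MM64}. After increasing $N$, the set $E$ is nowhere dense in every fibre.

A family $f$ over $C$ is the same as a $\Gamma$-torsor $C'\to C$ with an equivariant morphism $\varphi:C'\to\sS_k$. Let $C''$ be a connected component of $C'$, of degree $e$ over $C$, with genus $g''$ and $r''$ punctures. Since $|\Gamma|$ is invertible in $k$, the cover is tame, and
\[ 2g''-2+r''=e\,(2g-2+r). \]
If $f$ is separable and not contained in $E$, then $\varphi|_{C''}$ is separable and not contained in $\sE$. Hence
\[ e\,h(f)\le\deg(\varphi|_{C''})^*\sA\le ae\,(2g-2+r), \]
which proves (i).

The prime-to-$p$ fundamental group of $C$ is topologically generated by $2g+r$ elements, so there are at most $|\Gamma|^{2g+r}$ torsors $C'$. The numbers $g''$ and $r''$ are bounded in terms of $g$, $r$ and $|\Gamma|$. The map $\varphi$ is determined by $\varphi|_{C''}$. So (ii) follows from the uniform bound in \ref{main3}.

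For (iii), let $\mathrm{char}\,k=p$, and suppose that $f$ is non-isotrivial and not separable. Then $d\varphi=0$. So every function on the affine scheme $\sS_{\IF_p}$ pulls back to a $p$-th power on $C'$. Thus $\varphi=\varphi_1\circ\mathrm{Fr}_{C'}$ for a unique $\varphi_1$, which is equivariant by uniqueness. It defines a family $f_1$ over $C$ with $f\cong f_1\circ\mathrm{Fr}_C$ and $h(f)=p\,h(f_1)$. As $E$ is defined over $\IZ[1/N]$, the family $f_1$ is not contained in $E$ if $f$ is not. Since $h(f)$ is a positive integer, repeating this step leads to a separable family.
\end{proof}

\begin{proof}[Proof of \ref{hyp3}]
Let $C$ be the curve over the constant field $\IF_q$ of $K$ obtained by removing $\Sigma$. A hypersurface with good reduction outside $\Sigma$ extends to a morphism $C\to\sM$, by gluing its local models. Applying \ref{hyp2}(ii) over $\ol\IF_q$ shows that the hypersurfaces in question give only finitely many points of $M(K)$. Outside $E$ there are no automorphisms, so $\sM\to M$ is an isomorphism there. Hence each of these points comes from at most one $\PGL_{n+2}(K)$-orbit.
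\end{proof}

\subsection{Non-examples}\label{sec:non}

The hypothesis of simple monodromy cannot be removed from \ref{main1}. On a product $S_1\times S_2$ of two varieties as in that theorem, the exterior direct sum of the two variations satisfies the other hypotheses. But $\Omega$ has a non-zero quotient pulled back from $\ol S_1$, which is trivial on the fibres over $\ol S_1$. So $\Omega$ is not Viehweg-big.

Shimura type cannot be allowed without a further condition either. The moduli space of principally polarized abelian varieties of dimension $g\ge2$, with level structure, has simple monodromy and an immersive period map. Its logarithmic cotangent bundle is not Viehweg-big \cite{BC20, Rap26}.

Finally we show that $E$ is needed in \ref{hyp2} and \ref{hyp3}. Sums of forms in disjoint sets of variables are a known source of non-rigid families over $\IC$ \cite{VZ05}. Twisting one summand by Frobenius produces infinitely many families even over a finite field.

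\begin{proposition}\label{counter}
Let $n\ge2$, $d\ge4$ and $p\nmid d$. There is a curve over a finite field of characteristic $p$ which carries infinitely many pairwise non-isomorphic separable families of smooth hypersurfaces of degree $d$ in $\IP^{n+1}$.
\end{proposition}

\begin{proof}
Let $Q$ be a squarefree binary form of degree $d-1$ over a finite field $\IF_q$ of characteristic $p$. Put $F_z(x,y)=(x-zy)Q(x,y)$, and let $C\subseteq\mathbb A^1$ be the open set where $F_z$ is squarefree. Since $p\nmid d$, the forms
\[ F_{z_1}(x_0,x_1)+F_{z_2}(x_2,x_3)+x_4^d+\dots+x_{n+1}^d \]
are non-singular, and define a morphism $\psi:C\times C\to\sM$.

The class of $\partial_zF_z$ in the Jacobian ring of $F_z$ is non-zero. Otherwise a vector field on $\IP^1$ would move the root $z$ while vanishing at the $d-1\ge3$ roots of $Q$. The Jacobian ring of the sum is the tensor product of those of the summands. So the two partial derivatives of $\psi$ are linearly independent, and $\psi$ is unramified, hence quasi-finite.

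For $e\ge1$ put $f_e(z)=\psi(z,z^{q^e})$. Its derivative is the first partial derivative of $\psi$, so $f_e$ is separable. The graphs of $z\mapsto z^{q^e}$ are distinct curves in $C\times C$. As $\psi$ is quasi-finite, the $f_e$ have infinitely many distinct images in $M$.
\end{proof}

\end{document}
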